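\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\as}{\qquad\mbox{a.s.}}

\title{A Short Proof of the Convergence of Moments in the Almost Sure Central Limit Theorem for Vector Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bercu, C\'enac and Fayolle proved that the even moments converge in the almost sure central limit theorem for vector martingale transforms. We give a short, self-contained proof of their theorem. Both of its limits come from one telescoping identity, which holds for every normalization equivalent to the increasing process. No preliminary estimate on the growth of the martingale is needed, and the limiting matrix may be random. The same identity gives the asymptotics of the cumulative estimation error in linear regression.
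\end{abstract}

\section{Introduction}

Consider independent, identically distributed real random variables $X_1,X_2,\ldots$, centered and with variance $\sigma^2$, and let $G$ be the law $\CN(0,\sigma^2)$. According to the almost sure central limit theorem (ASCLT) of Brosamler \cite{Brosamler}, Schatte \cite{Schatte} and Lacey and Philipp \cite{LP}, a single trajectory is enough to recover $G$: for every bounded continuous function $h$,
\[
\lim_{n\to\infty}\frac{1}{\log n}\sum_{k=1}^n\frac1k\,
h\Bigl(\frac{X_1+\cdots+X_k}{\sqrt k}\Bigr)=\int h\,dG \as
\]
Martingale versions are due to Cha\^abane and Ma\^aouia \cite{CM} and to Lifshits \cite{Lifshits}, among others. Cumulative errors in statistics call for the unbounded functions $h(x)=x^{2p}$. Bercu \cite{Bercu} treated these for real martingale transforms, and Bercu and Fort \cite{BF} derived the ASCLT itself from the convergence of moments. The vector case was settled by Bercu, C\'enac and Fayolle \cite{BCF}. Their theorem is the subject of this note.

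We use their notation. Let $(\ep_n)$ be a real martingale difference sequence for a filtration $(\CF_n)$, and let $(\Phi_n)$ be an adapted sequence in $\mathbb{R}^d$. Given an $\CF_0$-measurable vector $M_0$ and a deterministic symmetric positive definite matrix $S=S_{-1}$, put
\[
M_n=M_0+\sum_{k=1}^n\Phi_{k-1}\ep_k,\qquad
S_n=S+\sum_{k=0}^n\Phi_k\Phi_k^t,\qquad d_n=\det S_n .
\]
The explosion coefficient is
\[
f_n=\Phi_n^tS_n^{-1}\Phi_n=1-\frac{d_{n-1}}{d_n}\in[0,1),
\]
and we are interested in the powers of $V_n=M_n^tS_{n-1}^{-1}M_n$.

The proof in \cite{BCF} runs two coupled inductions on the exponent $p$, the second of which is only indicated for $p\ge2$. It treats $p=1$ separately and splits the cross terms of a multinomial expansion into several ranges, each with its own estimate. It also relies repeatedly on a bound of Wei \cite[(2.30)]{Wei} for the growth of $V_n$.

From \cite{Bercu,BCF} we keep the induction on $p$ and the idea of using a second normalization alongside $S_n$. Three changes shorten the argument.
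\begin{itemize}
\item A single lemma covers all normalizations equivalent to $S_n$, and hence both limits of the theorem.
\item Errors are measured against a random scale $D_n$ which already contains $\max_{k\le n}V_k^p$. All martingale terms then obey the same estimate, and Wei's bound is not needed.
\item A discrete maximum principle removes the boundary term $V_n^p$ and shows afterwards that $D_n$ is of order $\log d_n$.
\end{itemize}
Two of the ingredients are old. The telescoping of $V_n$ appears in Lai and Wei \cite{LW}, and Lamberton and Pag\`es \cite{LaP} use a related Lyapunov function method for Euler schemes, with the ASCLT as a corollary. The maximum principle is a discrete form of the classical fact that $y+y'\to0$ implies $y\to0$.

Apart from the lemmas of Toeplitz and Kronecker, we quote only the following standard convergence theorem \cite{Chow}, \cite[Theorem 2.17]{HH}.

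\begin{theo}[Chow]\label{chow}
Let $1\le r\le2$ and let $(\xi_k)$ be an adapted sequence with $\E[\xi_{k+1}|\CF_k]=0$. If $\sum_k\E[|\xi_{k+1}|^r|\CF_k]<\infty$ a.s., then $\sum_k\xi_k$ converges a.s.
\end{theo}

As usual, the $\xi_k$ need not be integrable, since one can stop just before the predictable series exceeds a given level.

Section~\ref{sec:moments} contains the theorem and its proof, followed by a discussion of the hypothesis on $S_n$. Section~\ref{sec:appl} gives an application to linear regression.

\section{On the convergence of moments}\label{sec:moments}

For integers $p\ge0$, set
\[
\ell(p)=\sigma^{2p}\prod_{j=0}^{p-1}(d+2j),\qquad \lambda(p)=\frac pd\,\ell(p).
\]

\begin{theo}[Bercu, C\'enac and Fayolle {\cite[Theorem 2.1]{BCF}}]\label{main}
Suppose that $\E[\ep_{n+1}^2|\CF_n]=\sigma^2$ a.s. and that, for an integer $p\ge1$ and a real number $a>2p$,
\begin{equation}\tag{$H_p$}
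\sup_{n\ge0}\E\bigl[|\ep_{n+1}|^a\big|\CF_n\bigr]<\infty\as
\end{equation}
Suppose also that $f_n\to0$ a.s. and that
\begin{equation}\label{hyp}
\lim_{n\to\infty}\frac{1}{\alpha_n}S_n=L\as
\end{equation}
where $(\alpha_n)$ is a positive random sequence increasing to infinity and $L$ is an invertible symmetric matrix. Then, almost surely,
\begin{align}
\lim_{n\to\infty}\frac1{\log d_n}\sum_{k=1}^nf_k\bigl(M_k^tS_{k-1}^{-1}M_k\bigr)^p&=\ell(p),\label{lim1}\\
\lim_{n\to\infty}\frac1{\log d_n}\sum_{k=1}^n\Bigl[\bigl(M_k^tS_{k-1}^{-1}M_k\bigr)^p-\bigl(M_k^tS_k^{-1}M_k\bigr)^p\Bigr]&=\lambda(p).\label{lim2}
\end{align}
\end{theo}

\begin{rem}
The matrix $L$ may be random here. The proof in \cite{BCF} builds martingale transforms from $L^{-1}$, and so treats $L$ as known at time $0$.
\end{rem}

\begin{proof}
All estimates hold almost surely, with constants that may be random. For symmetric positive definite matrices, $B_n\sim S_n$ means that $(1-\eta_n)S_n\le B_n\le(1+\eta_n)S_n$ with $\eta_n\to0$. This is an equivalence relation, and it is preserved by inversion.

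Put $h_n=M_n^tS_n^{-1}M_n$ and $g_n=M_n^tS_n^{-1}\Phi_n$. The Cauchy--Schwarz inequality gives $(1-f_n)S_n\le S_{n-1}\le S_n$. Together with Riccati's formula $S_{n-1}^{-1}=S_n^{-1}+(1-f_n)^{-1}S_n^{-1}\Phi_n\Phi_n^tS_n^{-1}$, this yields
\begin{equation}\label{ric}
S_{n-1}\sim S_n,\qquad 0\le V_n-h_n\le f_nV_n,\qquad g_n^2=(1-f_n)(V_n-h_n).
\end{equation}
With the convention $0^0=1$, define
\[
T_n=\sum_{k=1}^nf_k,\qquad F_n(q)=\sum_{k=1}^nf_kV_k^q,\qquad A_n(q)=\sum_{k=1}^n(V_k^q-h_k^q).
\]
By \eqref{hyp}, $L$ is positive definite and $d_n\to\infty$. Since $\log(d_k/d_{k-1})=-\log(1-f_k)$ and $f_k\to0$, we have $T_n\sim\log d_n$. We must therefore prove that
\begin{equation}\label{goal}
F_n(p)=\ell(p)T_n+o(T_n),\qquad A_n(p)=\lambda(p)T_n+o(T_n).
\end{equation}
Our scale for errors is the adapted sequence
\[
D_n=\max_{1\le k\le n}W_k+\sum_{k=1}^nf_kW_k,\qquad\mbox{where } W_k=1+V_k^p,
\]
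with $D_0=1$. It increases to infinity and satisfies
\begin{equation}\label{scale}
T_n\le D_n,\qquad W_n\le D_n,\qquad f_nW_n\le D_n-D_{n-1}.
\end{equation}
In particular, both $o(W_n)$ and $\sum_{k\le n}o(f_kW_k)$ are $o(D_n)$.

The only probabilistic step is the next lemma. Note that the right-hand side of \eqref{balance} is the same for all normalizations $(B_n)$.

\begin{lem}\label{key}
Let $(B_n)$ be an adapted sequence of symmetric positive definite matrices with $B_n\sim S_n$. Put $U_n=M_n^tB_{n-1}^{-1}M_n$ and $u_n=M_n^tB_n^{-1}M_n$. Then
\begin{equation}\label{balance}
V_n^p+\sum_{k=1}^n(U_k^p-u_k^p)=p\sigma^2\bigl(F_n(p-1)+2A_n(p-1)\bigr)+o(D_n).
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi_k=\Phi_k^tB_k^{-1}\Phi_k$ and $\psi_k=M_k^tB_k^{-1}\Phi_k$. From $B_k^{-1}\sim S_k^{-1}$ and \eqref{ric},
\begin{equation}\label{compare}
u_k=(1+o(1))V_k,\qquad \varphi_k=(1+o(1))f_k,\qquad \psi_k=g_k+o\bigl(\sqrt{f_kV_k}\bigr).
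\end{equation}
Since $M_{k+1}=M_k+\Phi_k\ep_{k+1}$, we can write
\[
U_{k+1}^p=\bigl(u_k+2\psi_k\ep_{k+1}+\varphi_k\ep_{k+1}^2\bigr)^p=u_k^p+\sum_{j=1}^{2p}c_{k,j}\,\ep_{k+1}^j
\]
with $\CF_k$-measurable coefficients $c_{k,j}$. Summing over $k<n$ gives
\begin{equation}\label{telescope}
u_n^p+\sum_{k=1}^n(U_k^p-u_k^p)=U_1^p+\sum_{j=1}^{2p}\sum_{k=1}^{n-1}c_{k,j}\,\ep_{k+1}^j .
\end{equation}
As $\psi_k^2\le u_k\varphi_k$, the coefficient $c_{k,j}$ is bounded in absolute value by that of $x^j$ in $(\sqrt{u_k}+\sqrt{\varphi_k}\,x)^{2p}$. Hence, for $1\le j\le2p$,
\begin{equation}\label{coef}
c_{k,j}=\CO\bigl(f_k^{j/2}\,W_k^{1-1/(2p)}\bigr).
\end{equation}

We first replace $\ep_{k+1}^j$ in \eqref{telescope} by its conditional mean. Fix $j$, and set $r=\min(2,a/j)$ and $\delta=\min(r-1,1/(2p))$, so that $\delta>0$ and $2\le jr\le a$. By \eqref{coef} and \eqref{scale},
\[
\Bigl|\frac{c_{k,j}}{D_k}\Bigr|^r
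=\CO\Bigl(\frac{f_kW_k\cdot W_k^{r-1-\delta}}{D_k^r}\Bigr)
=\CO\Bigl(\frac{D_k-D_{k-1}}{D_k^{1+\delta}}\Bigr),
\]
which is summable by comparison with $\int_1^\infty x^{-1-\delta}dx$. By $(H_p)$, the conditional moments of order $r$ of $e_{k+1}=\ep_{k+1}^j-\E[\ep_{k+1}^j|\CF_k]$ are bounded. Theorem~\ref{chow} shows that $\sum_kc_{k,j}e_{k+1}/D_k$ converges, and Kronecker's lemma gives $\sum_{k<n}c_{k,j}e_{k+1}=o(D_n)$.

The conditional means $\E[\ep_{k+1}^j|\CF_k]$ are bounded. The one with $j=1$ vanishes, and $c_{k,j}=o(f_kW_k)$ for $j\ge3$ by \eqref{coef}. Only $j=2$ remains. By \eqref{ric} and \eqref{compare}, $\psi_k^2=V_k-h_k+o(f_kV_k)$, so that
\begin{align*}
c_{k,2}&=p\,\varphi_ku_k^{p-1}+2p(p-1)\,\psi_k^2u_k^{p-2}\\
&=p\,f_kV_k^{p-1}+2p\,(V_k^{p-1}-h_k^{p-1})+o(f_kW_k).
\end{align*}
Here the second terms are zero for $p=1$. For $p\ge2$ we used the mean value theorem and $h_k=(1+o(1))V_k$. Inserting this in \eqref{telescope} gives \eqref{balance}, because $u_n^p-V_n^p$ and $c_{n,2}$ are both $o(W_n)$.
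\end{proof}

\paragraph{An isotropic normalization.}
Replace each increment $\Phi_k\Phi_k^t$ of $S_n$ by a multiple of $S_k$, and consider the adapted sequence
\[
\Sigma_n=S+\frac1d\sum_{k=0}^nf_kS_k .
\]
Let $\rho_n=d_n^{1/d}$. By \eqref{hyp}, $S_n/\rho_n$ converges to a positive definite matrix $\Lambda$. Since $\rho_{k-1}=(1-f_k)^{1/d}\rho_k$, we have $f_kS_k/d=(\rho_k-\rho_{k-1})(\Lambda+o(1))$. Toeplitz's lemma gives $\Sigma_n/\rho_n\to\Lambda$, whence
\begin{equation}\label{iso}
\Sigma_n\sim S_n .
\end{equation}
So Lemma~\ref{key} applies with $B_n=\Sigma_n$. As $\Sigma_k=\Sigma_{k-1}+f_kS_k/d$ and $S_k\sim\Sigma_{k-1}$, the matrix $\Sigma_k$ lies between two multiples of $\Sigma_{k-1}$ whose factors are $1+f_k/d+o(f_k)$. For this normalization, therefore, $u_k=(1-f_k/d+o(f_k))U_k$ and
\begin{equation}\label{drift}
U_k^p-u_k^p=\kappa f_kV_k^p+o(f_kW_k),\qquad\mbox{where }\kappa=p/d .
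\end{equation}

\paragraph{The induction.}
For $p=0$, \eqref{goal} is trivial. Let $p\ge1$. Since $(H_p)$ implies $(H_{p-1})$, we may assume \eqref{goal} for $p-1$. The identity $p\sigma^2(\ell(p-1)+2\lambda(p-1))=\lambda(p)$ then turns \eqref{balance} into
\begin{equation}\label{balance2}
V_n^p+\sum_{k=1}^n(U_k^p-u_k^p)=\lambda(p)T_n+o(D_n).
\end{equation}
Put
\[
Z_n=\kappa\sum_{k=1}^nf_k\bigl(V_k^p-\ell(p)\bigr),\qquad w_n=V_n^p-\ell(p)+Z_n .
\]
With $B_n=\Sigma_n$, relations \eqref{drift} and \eqref{balance2} say that $w_n=o(D_n)$. On the other hand, $Z_n-Z_{n-1}=\kappa f_n(w_n-Z_n)$, that is,
\[
Z_n=\frac{Z_{n-1}+\kappa f_nw_n}{1+\kappa f_n}.
\]
Thus $Z_n$ is a convex combination of $Z_{n-1}$ and $w_n$. Since $Z_0=0$, we obtain the maximum principle $|Z_n|\le\max_{k\le n}|w_k|$. It follows that $Z_n=o(D_n)$, and then that $V_n^p=o(D_n)$. Consequently,
\[
D_n=\max_{k\le n}W_k+(1+\ell(p))T_n+Z_n/\kappa=(1+\ell(p))T_n+o(D_n),
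\]
so every $o(D_n)$ is an $o(T_n)$. Now $Z_n=o(T_n)$ is the first half of \eqref{goal}. Moreover, $V_n^p=o(T_n)$, and \eqref{balance2} becomes
\begin{equation}\label{general}
\sum_{k=1}^n(U_k^p-u_k^p)=\lambda(p)T_n+o(T_n)
\end{equation}
for every sequence $(B_n)$ as in Lemma~\ref{key}. The choice $B_n=S_n$ gives the second half of \eqref{goal}, and the theorem is proved.
\end{proof}

Hypothesis \eqref{hyp} served only to obtain $d_n\to\infty$ and \eqref{iso}, so these two conditions may replace it in Theorem~\ref{main}. They allow the eigenvalues of $S_n$ to grow at different speeds. For instance, take $\Phi_{2k}=(1,0)^t$ and $\Phi_{2k+1}=(0,\sqrt{\log(k+2)})^t$. Then $f_n\sim2/n$, and both $S_n$ and $\Sigma_n$ are equivalent to $\frac n2\operatorname{diag}(1,\log n)$.

Some condition of this kind is needed. It was conjectured in \cite[Conjecture 2.3]{BCF} that the assumptions on the noise alone give, in particular, $F_n(p)=\CO(\log d_n)$. A construction used by Chen, Qian, Rakhlin and Zhivotovskiy \cite[Theorem 7]{CQRZ} shows, after a change of step size, that this bound fails for $d\ge2$. Let the $\ep_n$ be independent symmetric signs, let $M_0=0$, and take $\Phi_n=(n+1)^{-1/2}S_{n-1}^{1/2}v_n$, where $v_n$ is an $\CF_n$-measurable unit vector orthogonal to $S_{n-1}^{-1/2}M_n$. Then $f_n=1/(n+2)$ and $g_n=0$, so that $V_{n+1}=V_n+f_n$. Hence $\log d_n\sim\log n$, whereas $F_n(p)\sim(\log n)^{p+1}/(p+1)$.

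\section{Application to linear regression}\label{sec:appl}

The free choice of $(B_n)$ in \eqref{general} also shortens the main statistical consequence of the theorem. In the model $X_{n+1}=\theta^t\Phi_n+\ep_{n+1}$, the least squares estimator $\widehat\theta_n=S_{n-1}^{-1}\sum_{k=1}^n\Phi_{k-1}X_k$ satisfies
\[
\widehat\theta_n-\theta=S_{n-1}^{-1}M_n,\qquad\mbox{with } M_0=-S\theta .
\]
The following result is obtained in \cite[Corollary 3.3]{BCF} through an Abel transform and further martingale estimates, and is applied there to stable autoregressive processes.

\begin{cor}
Let $(\ep_n)$ be as in Theorem~\ref{main}, and suppose that $S_n/n$ converges a.s. to a deterministic positive definite matrix $L$. Then
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^nk^{p-1}\Bigl((\widehat\theta_k-\theta)^tL(\widehat\theta_k-\theta)\Bigr)^p=\ell(p)\as
\]
\end{cor}

\begin{proof}
Since $d_n\sim n^d\det L$, we have $f_n\to0$ and $T_n\sim d\log n$. Take $B_n=(n+1)L$. Then $u_k=kU_k/(k+1)$ and $(\widehat\theta_k-\theta)^tL(\widehat\theta_k-\theta)=(1+o(1))U_k/k$. The $k$th term of the sum is therefore $(1+o(1))(U_k^p-u_k^p)/p$. These terms are nonnegative, so \eqref{general} gives the limit $d\lambda(p)/p=\ell(p)$.
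\end{proof}

\end{document}
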